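\documentclass[twocolumn,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Bound pulse trains of arbitrary length in arrays of coupled mode-locked lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring of $N$ weakly coupled passively mode-locked lasers
described by master equations with weak gain depletion. We prove that for
every $N$ the ring can emit a stable bound train of $N$ pulses, although
the individual pulses have monotonic unchirped tails. The law of
interaction between the pulses is obtained in closed form. For two lasers
it gives an explicit relation between the pulse separation and the
coupling phase. Nearly equidistant trains of three or more well-separated
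pulses behave differently. Their spacing and the required coupling phase
are confined to narrow windows around finitely many values, and they
appear when the linewidth enhancement factor exceeds a threshold
$\alpha_1\approx3.57$ that does not depend on $N$.
\end{abstract}

\maketitle

Dissipative pulses often assemble into molecules with rigid internal
distances and phases \cite{Akhmediev08,Grelu12}. The usual explanation is
that each pulse is trapped by an oscillating tail of its neighbor
\cite{Gorshkov81,Malomed91}. In many mode-locked lasers this mechanism is
absent or is overridden by gain depletion and recovery, which spread the
pulses evenly over the cavity \cite{Kutz98,Nizette06}. Puzyrev,
Vladimirov, Pimenov, Gurevich, and Yanchuk \cite{Puzyrev17} found that
such pulses can still bind if they circulate in different, evanescently
coupled lasers. They observed bound pulse trains in simulations of two and
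four lasers described by the delay differential model of
Ref.~\cite{Vladimirov05}, and explained the case of two lasers by reduced
equations for the pulse separation and phase difference.

Related states were later seen in simulations of coupled Haus master
equations \cite{Seidel20}. Reduced equations have also been derived for
pulses in a single laser \cite{Vladimirov23}, for many pulses coupled by
optical feedback \cite{Seidel24}, and for solitons in two coupled Kerr
cavities \cite{Dolinina26,Vladimirov26}, while symmetric Hopf bifurcations
in laser rings were studied in Ref.~\cite{Balanov17}. The existing
descriptions of binding between coupled lasers rely on numerically
computed pulses or adjoint modes. To our knowledge they provide neither a
formula for the spacing, nor an existence proof, nor a condition under
which a bound pair extends to a train of arbitrary length.

In this Letter we solve these three problems for an array of mode-locked
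lasers with weak gain depletion. We calculate the interaction of pulses in
neighboring lasers explicitly, and use it to construct, for every $N$,
bound trains that are stable solutions of the full partial differential
equations. We also show that the pair is exceptional. Its separation can
be tuned continuously by the coupling phase, whereas longer trains require
a resonance.

We describe the field $A_j(\sigma,T)$ of the $j$th laser, with $j$ taken
modulo $N$, by a master equation of Haus type \cite{Haus75a,Haus75b},
\begin{multline}
\partial_TA_j=\partial_\sigma^2A_j+|A_j|^2A_j
-\mu\left[\lambda(E_j)+kW_j\right]A_j\\
+\eta e^{i\varphi}(A_{j-1}+A_{j+1}),\qquad \mu=1-i\alpha .
\label{eq:model}
\end{multline}
Here $T$ counts the round trips and $\sigma\in\mathbb R$ is the fast time.
The first two terms on the right represent spectral filtering and a fast
saturable absorber, $\alpha>0$ is the linewidth enhancement factor of the
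gain medium, and $\eta$ and $\varphi$ are the strength and phase of the
coupling. The gain recovers slowly and is split into a mean and a depleted
part, cf.~\cite{Kutz98,Nizette21}. The mean net loss
$\lambda(E)=1-\alpha^2k^2+\beta(E-4)$ grows with the energy
$E_j=\int|A_j|^2d\sigma$, and its constants are chosen to give a pulse of
unit width. Depletion across the pulse has the strength $k>0$ and the
profile
$W_j=\frac12\int\sgn(\sigma-\sigma')|A_j(\sigma')|^2d\sigma'$.

The substitution $A_j=B_j(\xi,T)e^{i\alpha k\xi+i\omega T}$ with
$\xi=\sigma+2kT$ and $\omega=\alpha\lambda(4)-2\alpha k^2$ gives
\begin{multline}
\partial_TB_j=B_j''-B_j+|B_j|^2B_j+\eta e^{i\varphi}(B_{j-1}+B_{j+1})\\
-\mu\left[2kB_j'+kW_jB_j+\beta(E_j-4)B_j\right].
\label{eq:B}
\end{multline}
For $\eta=0$ and any $k$ this equation has the exact solution
$R=\sqrt2\sech\xi$, for which $E=4$ and $W=2\tanh\xi$. Such pulses are
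classical \cite{Haus75a,Haus75b}, and they are known to be stabilized by
gain saturation \cite{Kapitula02}. In our model the pulse is stable for
$\beta>1/2$ and small $k$. This fact and the other technical steps are
proved in the Supplemental Material below. We fix $\alpha$ and $\beta>1/2$
and write $\Gamma=\alpha\beta/(2\beta-1)$.

By a \emph{bound pulse train} we mean a solution of Eq.~(\ref{eq:B}) that
is stationary up to a common drift and phase rotation and has the form
$B_j=e^{i\phi_j}R(\xi-\theta_j)+O(\eta)$ with
$\theta_1<\dots<\theta_N$. It is called stable if all initial data close
to it in $H^1$ converge exponentially to one of its shifted and rotated
copies. We denote $\Theta_j=\theta_{j+1}-\theta_j$ and
$\Phi_j=\phi_{j+1}-\phi_j$. The separations turn out to scale as $s/(2k)$,
and the results involve the elementary functions
\begin{gather}
u(s)=\frac{e^{\mu s}-1}{\mu},\qquad U(s)=\frac{u(s)-s}{\mu},\nonumber\\
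\rho(s)=\frac{U(s)}{su(s)},\qquad
\chi(s)=\frac\pi2-\frac{\alpha s}{2}-\arg u(s).
\label{eq:functions}
\end{gather}
We establish the following three statements.

\emph{(A) Let $N=2$ and let $s>0$ be a zero of}
\begin{equation}
P(s)=\sin2[\varphi-\chi(s)]-2\sinh s\,\im\rho(s)
\label{eq:pair}
\end{equation}
\emph{with $P'(s)<0$ and $e^{2i\varphi}U(-s)\ne\overline{U(s)}$. Then for
small $k$ and $0<\eta<\eta_0(k)$ there is a stable bound pair with
$2k\Theta_1=s+O(k)$. Such a zero exists for every $\alpha>0$ when
$\varphi$ is slightly larger than $\pi/2$.}

\emph{(B) Let $N\ge3$. Consider trains of the weak coupling limit
[Eq.~(\ref{eq:reduced}) below] such that, as $k\to0$, the differences
$\Theta_j-\Theta_1$ stay bounded and $2k\Theta_1\to s\in(0,\infty)$. They
can exist only if $\varphi\to\chi(s)$ modulo $\pi/2$ and $\rho(s)$ is
real, that is,}
\begin{equation}
(1+\alpha^2)\,s\sin\alpha s=2\alpha\,(\cosh s-\cos\alpha s).
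\label{eq:spacing}
\end{equation}

\emph{(C) Conversely, let $s>0$ be any simple root of
Eq.~(\ref{eq:spacing}), and put $d=[2\Gamma\alpha s\rho(1-\rho)]^{-1}$.
For every $N\ge3$ there are $k_0,\delta_0>0$ such that for $0<k<k_0$,
$|\delta|<\delta_0$, $0<\eta<\eta_0(k,N)$, and}
\begin{equation}
\varphi=\chi(s)+k\left(\delta-\alpha d/2\right)
\label{eq:phase}
\end{equation}
\emph{Eq.~(\ref{eq:model}) has a stable bound train of $N$ pulses with}
\begin{equation}
\Theta_j=\frac{s}{2k}+1-\frac d2+x_j,\qquad |x_j|<\frac15 .
\label{eq:Theta}
\end{equation}

The roots of Eq.~(\ref{eq:spacing}) can be counted exactly. Let
$\alpha_1<\alpha_2<\dots$ be the ratios $|\im Y|/\re Y$ for the nonzero
solutions of $e^Y=1+Y$. These solutions are given by the Lambert function
\cite{Corless96}. The first ones are $2.0888\pm7.4615i$ and
$2.6641\pm13.8791i$, so that $\alpha_1\approx3.57$ and
$\alpha_2\approx5.21$. Equation~(\ref{eq:spacing}) has no positive root
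for $\alpha<\alpha_1$, and it has exactly $2n$ positive roots, all simple,
for $\alpha_n<\alpha<\alpha_{n+1}$. Thus (B) and (C) determine all
admissible spacings. Neither these spacings nor the thresholds $\alpha_n$
depend on $N$ or $\beta$.

To prove the statements, we first project the coupling term onto the
adjoint neutral modes, as in Refs.~\cite{Puzyrev17,Seidel24}. Let
$\langle\psi,w\rangle=\re\int\psi w\,d\xi$, and let $\psi_\theta$ and
$\psi_\phi$ be the adjoint modes dual to $-R'$ and $iR$. For $a=\theta$
and $a=\phi$ we obtain
\begin{gather}
\dot a_j=\eta\sum_{l=j\pm1}
\re\left[e^{i(\varphi+\phi_l-\phi_j)}h_a(\theta_l-\theta_j)\right],
\label{eq:reduced}\\
h_a(X)=\int\psi_a(\xi)R(\xi-X)\,d\xi .\nonumber
\end{gather}
This is a closed system for $\Theta_j$ and $\Phi_j$. Each of its fixed
points with a Hurwitz Jacobian (all eigenvalues in the open left
half-plane) yields a stable bound train of Eq.~(\ref{eq:model}) for small
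$\eta$.

The key step is the calculation of $h_a$ at distances of order $1/k$. With
$s=2k(\Theta-1)$ in a compact subset of $(0,\infty)$, the result is
\begin{align}
h_\theta(\mp\Theta)&=-C_\theta^\pm e^{-\Theta}
\left[u(\pm s)+O(k^2)\right],\label{eq:law}\\
h_\phi(\mp\Theta)&=-C_\phi^\pm e^{-\Theta}
\Big[U(\pm s)\pm\frac{ik}{2\Gamma}u(\pm s)+O(k^2)\Big].\nonumber
\end{align}
The constants $C_\theta^\pm=3/k+O(1)$ and
$C_\phi^\pm=2\Gamma/k^2+O(1/k)$ are real, and the remainders keep their
order when differentiated in $\Theta$. The upper signs describe the action
of a pulse on its follower. In addition,
$|h_a|+|h_a'|=O(e^{-3|X|/4})$. For $N\ge3$ the link that closes the ring
spans at least two spacings. Relative to the other links it is therefore
exponentially small in $1/k$, and we absorb it in the remainders.

The origin of Eq.~(\ref{eq:law}) is simple. In the interval between two
pulses, the gain of one laser is already depleted and that of the other is
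not. The tail emitted by one pulse and the adjoint tail of the other have
complex exponents that differ by $2\mu k$. Their overlap accumulates this
beat, whose phase turns by $\alpha s$ across the interval. Hence the force
oscillates even though the pulses do not. It is also nonreciprocal, since
\begin{equation}
u(-s)=-e^{-\mu s}u(s),\qquad U(-s)=s(\rho-1)u(-s).
\label{eq:mirror}
\end{equation}
In particular, $u(s)u(-s)=e^{-s-2i\chi}|u(s)|^2$.

For two lasers, Eqs.~(\ref{eq:reduced}) and (\ref{eq:law}) become, up to a
common positive factor,
\begin{align}
\dot s&=-3\re\left(Z_\theta e^{i\Phi}\right)+O(k),\nonumber\\
k^2\dot\Phi&=-\Gamma\re\left(Z_\phi e^{i\Phi}\right)+O(k),
\label{eq:two}
\end{align}
where $Z_\theta=z_1+z_2$, $Z_\phi=s\bar\rho z_1+s(\rho-1)z_2$,
$z_1=e^{-i\varphi}\overline{u(s)}$, and $z_2=-e^{i\varphi}u(-s)$. This
system has the form found in Ref.~\cite{Puzyrev17}, but its coefficients
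are explicit. At leading order a fixed point requires the vanishing of
\[
\im(\bar Z_\theta Z_\phi)
=s(|z_2|^2-|z_1|^2)\im\rho-s\im(\bar z_1z_2),
\]
which equals $se^{-s}|u|^2P(s)$. At such a point the Jacobian determinant
is a positive multiple of $-\partial_s\im(\bar Z_\theta Z_\phi)$, and
hence of $-P'(s)$. The last hypothesis in (A) means $Z_\phi\neq0$. We
choose $\Phi$ so that $Z_\phi e^{i\Phi}=-i|Z_\phi|$, which makes the trace
negative for small $k$. The fixed point is then nondegenerate and stable.
For small $s$ we have $\im\rho\simeq\alpha s/12$,
$\chi\simeq\pi/2+\alpha s^2/12$, and $Z_\phi\simeq-is^2\sin\varphi$. Near
$\varphi=\pi/2$ this gives $P\simeq2\varphi-\pi-\alpha s^2/3$, and thus a
stable branch $s\simeq[6(\varphi-\pi/2)/\alpha]^{1/2}$. This proves (A).

For $N\ge3$ the pulses at the ends have one close neighbor and the others
have two, yet all must share the same drift and frequency. Under the
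assumptions of (B), pass to a subsequence along which $\varphi$ converges
and $e^{\Theta_1-\Theta_j+i\Phi_j}\to\zeta_j\ne0$. The locking conditions
become linear,
\begin{equation}
M_+\zeta_{j-1}+M_-\zeta_j=v,\qquad j=1,\dots,N,
\label{eq:linear}
\end{equation}
with $\zeta_0=\zeta_N=0$, a common $v\in\mathbb R^2$, and
\begin{align*}
M_+\zeta&=\re\left[e^{i\varphi}\bar\zeta\,\big(u(s),U(s)\big)\right],\\
M_-\zeta&=\re\left[e^{i\varphi}\zeta\,\big(u(-s),U(-s)\big)\right].
\end{align*}
By Eq.~(\ref{eq:mirror}), these real $2\times2$ matrices satisfy
$|\det M_+|=e^{2s}|\det M_-|=s|u|^2|\im\rho|$.

Suppose that $\im\rho\ne0$ and put $K=-M_-^{-1}M_+$. Then
$\zeta_j=(1+K+\dots+K^{j-1})\zeta_1$. The condition $\zeta_N=0$ requires
$\zeta_1$ to be a combination of eigenvectors of $K$ whose eigenvalues are
roots of unity other than $1$. Nonreal eigenvalues of $K$ have modulus
$e^s>1$, so $K\zeta_1=-\zeta_1$. This gives $\zeta_2=0$, which is allowed
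only for $N=2$. Hence $\rho$ is real. The ranges of $M_+$ and $M_-$ are
then the distinct lines spanned by $(1,s\rho)$ and $(1,s\rho-s)$. The
first and last of Eqs.~(\ref{eq:linear}) give $v=0$, and the first two
give $M_\pm\zeta_1=0$. It follows that $e^{2i\varphi}u(s)u(-s)$ is real,
which proves (B).

Now let $s$ be a simple root of Eq.~(\ref{eq:spacing}). We insert
Eqs.~(\ref{eq:phase}) and (\ref{eq:Theta}), together with
\[
\Phi_j=-\alpha s/2+k\left[\Psi_j+(1-2\rho)\alpha d/2\right],
\]
into Eq.~(\ref{eq:reduced}) and treat $x_j$ and $\Psi_j$ as the unknowns.
The leading terms cancel, which is why the corrections of order $k$ were
kept in Eq.~(\ref{eq:law}). After a rescaling of time we find
\begin{align}
\dot\theta_j={}&-e^{-x_{j-1}}
\Big[x_{j-1}+\frac{\Psi_{j-1}-\delta}{2\alpha(1-\rho)}\Big]\nonumber\\
&-\epsilon e^{-x_j}\Big[x_j-d+\frac{\Psi_j+\delta}{2\alpha\rho}\Big]+O(k),
\label{eq:pos}\\
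\kappa k\dot\phi_j={}&-\rho e^{-x_{j-1}}(\Psi_{j-1}-\delta)\nonumber\\
&+(1-\rho)e^{-s-x_j}(\Psi_j+\delta)+O(k).
\label{eq:ph}
\end{align}
Here $\epsilon=e^{-s}\rho/(1-\rho)$,
$\kappa=3\alpha(1-\rho)/(\Gamma s)>0$, terms with the index $0$ or $N$ are
omitted, and the remainders are $O(k)$ in $C^1$ on bounded sets. The
unknowns obey $\dot x_j=\dot\theta_{j+1}-\dot\theta_j$ and
$k\dot\Psi_j=\dot\phi_{j+1}-\dot\phi_j$.

Set $\delta=0$ and drop the remainders for the moment. Then $\Psi_j=0$
solves the phase equations for arbitrary $x_j$, so the Jacobian is block
triangular. Its phase block is a tridiagonal Toeplitz matrix multiplied on
the right by $\mathrm{diag}(e^{-x_j})/(\kappa k^2)$. The symmetric part of
the Toeplitz matrix is the discrete Dirichlet Laplacian times
$[\rho+(1-\rho)e^{-s}]/2$, and this coefficient is positive at every root.
Hence $\sum_je^{-x_j}\Psi_j^2$ is a strict Lyapunov function, and the
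phase block is Hurwitz.

The positions obey
\begin{equation}
\dot\theta_j=-x_{j-1}e^{-x_{j-1}}-\epsilon(x_j-d)e^{-x_j},
\label{eq:chain}
\end{equation}
an asymmetric chain of the kind studied by Kopell and Ermentrout
\cite{Kopell86}. Every simple root of Eq.~(\ref{eq:spacing}) satisfies
\begin{equation}
|\epsilon|<1,\qquad 0<\epsilon d<(1-|\epsilon|)/\pi^2 .
\label{eq:bounds}
\end{equation}
We show in the Supplemental Material that, as a consequence, the chain has
for every $N$ a locked state with $|x_j|<1/5$ and a Hurwitz Jacobian.

This nondegenerate fixed point persists for small $k$ and $\delta$, moving
by $O(k+|\delta|)$. The Jacobian takes the form
$\left(\begin{smallmatrix}J_{11}&J_{12}\\k^{-2}J_{21}&k^{-2}J_{22}
\end{smallmatrix}\right)$, with $J_{21}=O(k+|\delta|)$ and with $J_{11}$
and $J_{22}$ close to Hurwitz matrices. For small $k$ its spectrum splits
into a slow part, close to that of $J_{11}-J_{12}J_{22}^{-1}J_{21}$, and a
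fast part, which after multiplication by $k^2$ is close to that of
$J_{22}$. Both lie in the left half-plane, and (C) follows.

To conclude, we have proved that coupled mode-locked lasers support stable
bound trains with any number of pulses, and have found their spacing, the
required coupling phase, and the threshold in the linewidth enhancement
factor. This confirms, for partial differential equations, the expectation
of Ref.~\cite{Puzyrev17} that the phenomenon is not specific to the delay
model. It also shows that a bound pair need not extend to a longer train,
because nonreciprocal forces can hold a nearly equidistant train together
only when each of them almost vanishes. The results are asymptotic. We
have not estimated $k_0$, $\delta_0$, and $\eta_0$, which may decrease
with $N$, and the binding is exponentially weak in $1/k$. Statement (B)
does not cover strongly unequal separations or separations much smaller
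than $1/k$. The four-laser example of Ref.~\cite{Puzyrev17} has large gain
and loss per round trip and an absorber with its own linewidth enhancement
factor. It lies outside our limit, so the threshold $\alpha_1$ does not
apply to it, and a proof in that regime remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{Supplemental Material}\end{center}

\emph{Stability of the solitary pulse.} Let $D=\partial_\xi+\tanh\xi$ and
$D^\dagger=-\partial_\xi+\tanh\xi$, so that $DR=0$ and
$-D^\dagger D=\partial_\xi^2-1+R^2$. The linearization of
Eq.~(\ref{eq:B}) at $R$, with $\eta=0$, is the real-linear operator
\begin{equation}
\mathcal Lw=-D^\dagger Dw-2\mu kDw+2R^2\re w
-\mu R\int\left[2\beta+k\sgn(\xi-\xi')\right]R(\xi')\re w(\xi')\,d\xi' .
\end{equation}
At $k=0$ it is triangular in $(\re w,\im w)$. Its diagonal blocks are the
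self-adjoint operators $L-2\beta R\langle R,\cdot\rangle$ and
$-D^\dagger D$, where $L=\partial_\xi^2-1+3R^2$. Above $-1$, the spectrum
of $-D^\dagger D$ consists of the simple eigenvalue $0$. That of $L$
consists of the eigenvalue $0$, with the odd eigenfunction $R'$, and the
eigenvalue $3$, with an even eigenfunction. The rank-one term acts only on
even functions and lowers their spectrum, so at most one even eigenvalue
lies above $-1$. The function $S=(\xi R)'$ satisfies $LS=2R$ and
$\langle R,S\rangle=2$. Hence this eigenvalue vanishes only at
$\beta=1/2$, and the even spectrum is negative for $\beta>1/2$.

Thus zero is a semisimple double eigenvalue of $\mathcal L$, with
eigenfunctions $R'$ and $iR$, and the remaining spectrum lies in the left
half-plane at a positive distance from the imaginary axis. The terms
containing $k$ are a small relatively bounded perturbation of a sectorial
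operator, and they annihilate $R'$ and $iR$. The same spectral picture
therefore holds for small $k$ \cite{Kato}.

\medskip
\emph{Justification of the reduced system.} Fix $k$. Let
$\mathbf p=(\theta_j,\phi_j)_{j=1}^N$ and
$R_{\mathbf p}=(e^{i\phi_j}R(\xi-\theta_j))_{j=1}^N$, and write
Eq.~(\ref{eq:reduced}) as $\dot{\mathbf p}_j=\eta H_j(\mathbf p)$. Let
$\mathcal F(B)$ be the right-hand side of Eq.~(\ref{eq:B}) plus
$\eta VB'-i\eta\Omega B$, which accounts for a common drift $\eta V$ and
frequency $\eta\Omega$. We solve
\begin{equation}
\mathcal F(R_{\mathbf p}+\eta w)=\eta\,(\partial_{\mathbf p}R_{\mathbf p})\,
\mathbf c
\label{eq:LS}
\end{equation}
for $\mathbf c\in\mathbb R^{2N}$ and for $w\in H^2$ orthogonal to the $2N$
adjoint modes at $R_{\mathbf p}$. After division by $\eta$ the problem is
smooth, and at $\eta=0$ it is linear and uniquely solvable. The implicit
function theorem gives $w$ and $\mathbf c$ as smooth functions of
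$(\mathbf p,V,\Omega,\eta)$, with
$\mathbf c_j=H_j(\mathbf p)-(V,\Omega)+O(\eta)$. A nondegenerate fixed
point of the equations for $(\Theta_j,\Phi_j)$ thus continues to a zero of
$\mathbf c$, which is an exact bound train.

Differentiating Eq.~(\ref{eq:LS}) in $\mathbf p$ at this zero gives
\[
\mathcal F'\,[\partial_{\mathbf p}R_{\mathbf p}+O(\eta)]
=\eta\,(\partial_{\mathbf p}R_{\mathbf p})\,
[\partial_{\mathbf p}H+O(\eta)] .
\]
We apply the spectral projection of $\mathcal F'$ onto its $2N$ small
eigenvalues, which differs by $O(\eta)$ from the projection at $\eta=0$.
It follows that $\mathcal F'$ acts on this spectral subspace by the matrix
$\eta\,\partial_{\mathbf p}H+O(\eta^2)$. Two eigenvalues are exactly zero
by symmetry. If the Jacobian for $(\Theta_j,\Phi_j)$ is Hurwitz, the other
$2N-2$ have negative real parts, and the rest of the spectrum stays in the
left half-plane.

Finally, we use the principle of linearized stability for parabolic
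equations \cite{Henry81,Pruss09}. Suppose that an equilibrium belongs to a
smooth $n$-dimensional manifold of equilibria, that zero is an eigenvalue
of algebraic multiplicity $n$, and that the remaining spectrum has real
parts below a negative constant. Then nearby solutions converge
exponentially to a point of the manifold. With $n=2$ this is the stability
claimed in the Letter.

\medskip
\emph{Derivation of the interaction law.} The adjoint modes satisfy
\begin{equation}
-D^\dagger D\psi-2\mu kD^\dagger\psi+2R^2\re\psi
=R\int\left[2\beta+k\sgn(\xi'-\xi)\right]R(\xi')\re[\mu\psi(\xi')]\,d\xi' .
\label{eq:adjoint}
\end{equation}
At $k=0$ they are $\psi_\theta=-\frac34R'$ and
$\psi_\phi=\Gamma S-\frac i4R$. In the space with the weight
$e^{3|\xi|/4}$, the essential spectrum at $k=0$ has real part at most
$-7/16$, so zero is still an isolated double eigenvalue. The modes
therefore depend analytically on $k$ in the weighted space $H^2$. In
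particular $\psi=O(e^{-3|\xi|/4})$ uniformly in $k$, which gives the bound
on $|h_a|+|h_a'|$ used in the Letter.

The constant $m=\langle\psi,\mu R\rangle$ is known exactly. Inserting
$aR(a\xi)$ into the right-hand side of Eq.~(\ref{eq:B}) and
differentiating at $a=1$ gives $\mathcal LS=(2-4\beta\mu)R$ for all $k$.
Hence $\langle\psi,R\rangle=2\beta m$. Since also
$m=\langle\psi,R\rangle-\alpha\langle\psi,iR\rangle$, we have $m=0$ for
$\psi_\theta$ and $m=\Gamma/\beta$ for $\psi_\phi$.

On the half-lines $\pm\xi>0$, Eq.~(\ref{eq:adjoint}) now reads
\[
\psi''+2\mu k\psi'-(1\pm2\mu k)\psi
=4\sqrt2\,b_\pm e^{-|\xi|}+O(e^{-11|\xi|/4}),\qquad
b_\pm=(\beta\mp k/2)\,m .
\]
The characteristic exponents are $\pm1$ and $\mp1-2\mu k$. Variation of
constants from infinity yields
\begin{equation}
\psi=2\sqrt2\,e^{-|\xi|}\left[V_\pm(\xi)+O(e^{-7|\xi|/4})\right],\qquad
V_\pm=c_\pm e^{-2\mu k\xi}\mp b_\pm\int_0^\xi e^{-2\mu k\xi'}d\xi' ,
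\label{eq:tails}
\end{equation}
where $c_\pm$ and the remainder are analytic in $k$. For $\psi_\phi$, the
solution at $k=0$ gives $c_\pm=\Gamma-i/4+O(k)$.

For $\psi_\theta$ we also need the phase of $c_\pm$ to first order. Let
$r=\partial_k\im\psi_\theta$ at $k=0$. The imaginary part of
Eq.~(\ref{eq:adjoint}) gives $D^\dagger(Dr+\frac32\alpha R')=0$, and
$D^\dagger$ has no decaying null function. The normalization
$\langle\psi_\theta,iR\rangle=0$ requires $\int Rr\,d\xi=0$. Using
$\int\sech^2\xi\,\ln\cosh\xi\,d\xi=2-2\ln2$, we obtain
$r=\frac32\alpha R\,[\ln(2\cosh\xi)-1]$, which behaves as
$\frac32\alpha R\,(|\xi|-1)$ at infinity. Comparison with
Eq.~(\ref{eq:tails}) shows that
$c_\pm=\pm\frac34p_\pm e^{\mp2i\alpha k}+O(k^2)$ with real
$p_\pm=1+O(k)$.

Next we use the identity
\[
h(\Theta)=8e^{-\Theta}\int\frac{e^\xi\psi(\xi)}{2\sqrt2}\,
\frac{d\xi}{1+e^{2(\xi-\Theta)}} .
\]
The last factor differs from the step function $\mathbf 1_{\xi<\Theta}$ by
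an odd, exponentially decaying function of $\xi-\Theta$. Up to terms
exponentially small in $\Theta$, the integral is therefore
\[
\int_0^\Theta V_+\,d\xi+I+O\Big(\max_{0\le\xi\le2\Theta}|V_+'|\Big),\qquad
I=\int\Big[\frac{e^\xi\psi}{2\sqrt2}-V_+\mathbf 1_{\xi>0}\Big]d\xi ,
\]
and the error obeys the same bound after differentiation in $\Theta$. For
$\psi_\phi$, both $I$ and $V_+'$ are $O(1)$. For $\psi_\theta$ we have
$V_+'=O(k)$ and
\[
I=\frac34\int\Big[\frac{\tanh\xi\,(1+\tanh\xi)}{2}-\mathbf 1_{\xi>0}\Big]d\xi
+O(k)=-\frac34+O(k).
\]
The calculation of $h(-\Theta)$ is the mirror image, with $I=\frac34+O(k)$
for $\psi_\theta$. Writing $s_0=2k\Theta=s+2k$, we arrive at
\begin{align*}
h_\theta(\mp\Theta)&=-\frac3k\,e^{-\Theta}
\left[p_\mp e^{\pm2i\alpha k}u(\pm s_0)\mp2k+O(k^2)\right],\\
h_\phi(\mp\Theta)&=-\frac{2b_\mp}{k^2}\,e^{-\Theta}
\Big[U(\pm s_0)\mp2k\Big(1-\frac{i}{4\Gamma}\Big)u(\pm s_0)+O(k^2)\Big].
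\end{align*}
Expansion about $\pm s$, with $u'=1+\mu u$ and $U'=u$, gives
Eq.~(\ref{eq:law}) with $C_\theta^\pm=3p_\mp(1\pm2k)/k$ and
$C_\phi^\pm=2b_\mp/k^2$.

\medskip
\emph{Roots of the spacing equation.} Put $\nu=\alpha s$ and
$Y=\mu s=s-i\nu$. Then
\begin{equation}
\rho=\frac1Y-\frac1{e^Y-1}
=\frac12-\sum_{n\ge1}\Big(\frac1{Y-2\pi in}+\frac1{Y+2\pi in}\Big),\qquad
Y\frac{d\rho}{dY}=1-2\rho-\rho(1-\rho)Y .
\label{eq:riccati}
\end{equation}
The series shows that $\re\rho<1/2$ for $s>0$ and $\re\rho=1/2$ for $s=0$.
The sign of $\im\rho$ is that of
\[
\Delta=2\nu(\cosh s-\cos\nu)-(s^2+\nu^2)\sin\nu ,
\]
and $\Delta=0$ is Eq.~(\ref{eq:spacing}). Clearly $\Delta>0$ when
$\sin\nu\le0$. For $0<\nu<\pi$ we also have $\Delta>0$, because
$2\nu(\cosh s-1)>s^2\sin\nu$ and $2(1-\cos\nu)>\nu\sin\nu$. Thus all roots
lie in bounded parts of the strips $2\pi n<\nu<(2n+1)\pi$ with $n\ge1$. At
a root, Eq.~(\ref{eq:riccati}) gives $d\im\rho/ds=\alpha\rho(1-\rho)$ for
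fixed $\alpha$, so the root is simple exactly when $\rho\ne0$. A root with
$\rho=0$ solves $e^Y=1+Y$ and occurs only for $\alpha=\alpha_n$. For other
$\alpha$, since $\Delta>0$ at small and large $s$, the roots with $\rho<0$
and $\rho>0$ alternate and are equal in number.

To count the latter, consider the set of points in the quadrant $s,\nu>0$
where $\rho\in[0,1/2)$. There $d\rho/dY\ne0$ by Eq.~(\ref{eq:riccati}), so
this set consists of disjoint arcs parametrized by $\rho$. An arc can
neither leave the bounded part of its strip nor reach $s=0$ while
$\rho<1/2$. It therefore extends over all of $[0,1/2)$, starts at a
solution of $e^Y=1+Y$, and approaches $s=0$ as $\rho\to1/2$. Along the arc
\[
\frac{d\arg Y}{d\rho}
=-\frac{\rho(1-\rho)\,\nu}{|1-2\rho-\rho(1-\rho)Y|^2},
\]
so $\nu/s$ increases strictly from its initial value to infinity. The
starting points lie on the curve $(\nu/s)^2=[e^{2s}-(1+s)^2]/s^2$, whose
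right-hand side increases with $s$. Hence different arcs start at
different values $\alpha_n$. The ray $\nu=\alpha s$ meets the $n$th arc
once if $\alpha>\alpha_n$ and misses it if $\alpha<\alpha_n$. This proves
the count stated in the Letter.

At a simple root, $\rho<1/2$ implies $|\epsilon|<e^{-s}$. Using
$2\Gamma>\alpha$ and $\alpha^2s(e^s-1)>\nu^2>4\pi^2$, we get
\begin{equation}
0<\epsilon d=\frac{e^{-s}}{2\Gamma\alpha s(1-\rho)^2}
<\frac{1-|\epsilon|}{4\pi^2(1-\rho)^2},
\label{eq:ed}
\end{equation}
which proves Eq.~(\ref{eq:bounds}). The inequality
$\rho+(1-\rho)e^{-s}>0$ is obvious for $\rho>0$. For $\rho<0$ we rewrite
the definition of $\rho$ as $e^Y=[1+(1-\rho)Y]/(1-\rho Y)$. Since
$\re Y>0$, this gives
\[
\frac{e^s|\rho|}{1-\rho}=\frac{|Y+(1-\rho)^{-1}|}{|Y+|\rho|^{-1}|}<1,
\]
which is the required inequality.

\medskip
\emph{Expansion near a root.} For a link with the variables $(x,\Psi)$,
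the argument in Eq.~(\ref{eq:law}) is $s+k(2x-d)$. By the definitions of
$\chi$, $\varphi$, and $\Phi$,
\[
e^{i(\varphi-\Phi)}u(s)=i|u|\,e^{ik[\delta-\Psi-\alpha(1-\rho)d]},\qquad
e^{i(\varphi+\Phi)}u(-s)=-ie^{-s}|u|\,e^{ik[\delta+\Psi-\alpha\rho d]} .
\]
The identity $u'/u=1/s+\mu(1-\rho)$ and Eq.~(\ref{eq:mirror}) show that,
at the root, the arguments of $u(s)$ and $u(-s)$ have the derivatives
$-\alpha(1-\rho)$ and $\alpha\rho$. The arguments of $U(\pm s)$ are
stationary, because $U'/U=u/U$ is real at $\pm s$. We multiply the
brackets in Eq.~(\ref{eq:law}) by $e^{i(\varphi\mp\Phi)}$, take real
parts, and use $1/(2\Gamma)=\alpha s\rho(1-\rho)d$. Up to $O(k^2)$, the
results for the upper and lower signs are
\begin{align*}
\theta:\quad&k|u|\,[\Psi-\delta+2\alpha(1-\rho)x],&
&k|u|e^{-s}\,[\Psi+\delta+2\alpha\rho(x-d)],\\
\phi:\quad&k|u|\,s\rho\,(\Psi-\delta),&
-{}&k|u|e^{-s}\,s(1-\rho)(\Psi+\delta).
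\end{align*}
Dividing Eq.~(\ref{eq:reduced}) by
$6\eta\alpha(1-\rho)|u|\exp[-s/(2k)-1+d/2]$ gives Eqs.~(\ref{eq:pos}) and
(\ref{eq:ph}).

\medskip
\emph{Locked state of the chain.} For $x\le1/2$ introduce the increasing
variable $y=xe^{-x}$ and the function $g(y)=\epsilon(x-d)e^{-x}$. Then
$g(0)=-\epsilon d$ and $g'=\epsilon+\epsilon d/(1-x)$. We extend $g$
linearly to larger $y$. Put $q=|\epsilon|+2\epsilon d<1$ and
$q_1=\max(-\epsilon,0)$, so that $-q_1\le g'\le q-q_1$. A locked state of
Eq.~(\ref{eq:chain}) with the velocity $-v$ is a solution of the recursion
\[
y_{N-1}=v,\qquad y_{j-1}=v-g(y_j),\qquad j=N-1,\dots,1,
\]
that ends at $y_0=0$. By induction,
\[
\frac{1-q}{1-q_1}\le\frac{dy_j}{dv}\le\frac1{1-q_1},
\]
so $y_0(v)$ has a unique zero. At $v=g(0)$ the recursion gives
$|y_j|\le\epsilon d\,q^{N-1-j}$. Moving from this value of $v$ to the
zero, we find for $1\le j\le N-1$
\[
|y_j|\le\epsilon d\Big(q^{N-1-j}+\frac{q^{N-1}}{1-q}\Big)
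\le\frac{\epsilon d}{1-q}<\frac1{\pi^2-2} .
\]
This implies $|x_j|<1/5$, so the extension of $g$ is not used.

The separations obey $\dot x_j=y_{j-1}-y_j+g(y_j)-g(y_{j+1})$, where $y_0$
and $g(y_N)$ are omitted. Let $g_j=g'(y_j)$. The Jacobian is tridiagonal.
Up to the positive factor $(1-x_j)e^{-x_j}$, its $j$th column has $-g_j$
above the diagonal, $-(1-g_j)$ on the diagonal, and $1$ below it.

If $\rho>0$, then $0<g_j<1$. Opposite off-diagonal entries have opposite
signs, so a diagonal similarity turns the Jacobian into the sum of a
negative diagonal matrix and a skew-symmetric one. Such a matrix is
Hurwitz.

If $\rho<0$, then Eq.~(\ref{eq:ed}) gives
$-|\epsilon|\le g_j\le(1-|\epsilon|)/18$. Put $t=(1+|\epsilon|)/2$ and
conjugate by $\mathrm{diag}(t^j)$. The off-diagonal entries of the $j$th
column become $-g_j/t$ and $t$. The margin of diagonal dominance,
$1-g_j-t-|g_j|/t$, equals $(1-t)(1-|g_j|/t)>0$ for $g_j\le0$ and is at
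least $1-t-3g_j>0$ for $g_j>0$. By Gershgorin's theorem the Jacobian is
again Hurwitz. This completes the proof of (C).

\end{document}
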